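\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\uqsl}{U_q(sl_{n+1})}
\newcommand{\uqsla}{U_q(\widehat{sl}_{n+1})}
\newcommand{\hm}{H_\ell(q^2)}
\newcommand{\hma}{\hat H_\ell(q^2)}
\newcommand{\vm}{V^{\otimes\ell}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1 \thesubsection.}\ \itshape}
  {\par\medskip}
\newcommand{\pf}{\noindent Proof.\ }

\begin{document}

\centerline{\Large A Short Proof of Quantum Affine Frobenius--Schur Duality}
\vskip 24pt
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 24pt

\section{Introduction}

The groups $S_\ell$ and $SL_{n+1}(\C)$ have commuting actions on
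$(\C^{n+1})^{\ot\ell}$. It has been known since Frobenius and Schur that, for
$\ell\le n$, tensoring with this space turns representations of the first group
into representations of the second with no loss of information. Jimbo [12]
carried this over to the Hecke algebra $\hm$ and the quantum group $\uqsl$,
acting on the tensor power $\vm$ of the natural $\uqsl$--module. Drinfeld [6]
stated a version for degenerate affine Hecke algebras and Yangians, and
predicted one for the affine Hecke algebra $\hma$ and the quantum affine algebra
$\uqsla$.

The prediction was confirmed by Chari and Pressley [3, Theorem 4.2]. For $q$ not
a root of unity, they extended Jimbo's functor to a functor $\F$ from
finite--dimensional $\hma$--modules to finite--dimensional $\uqsla$--modules of
type 1 and level $\ell$, and showed that $\F$ is an equivalence when
$\ell\le n$. Their proof contains two long computations. The first checks the
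quantized Serre relations by induction on $\ell$. The second, Lemma 4.5 of [3],
is the heart of the equivalence. It finds the action of the extra generators
$x_0^\pm$ on an arbitrary module of level $\ell$, by a double induction on
tensors which again involves the Serre relations. The same double induction is
used in Flicker's extension to superalgebras [7]; see also the appendix to [13].
Another approach to the duality goes through the affine $q$--Schur algebra, its
presentation, and its Morita equivalence with the affine Hecke algebra
[10], [5], [4]. The related double centralizer problem has recently been settled
in [8].

In this paper, we prove the whole theorem of Chari and Pressley without either
computation. The main point is that $x_0^+$ need not be calculated. It commutes
with $x_1^-,\ldots,x_n^-$, and we show in Lemma 4.5 that an operator of its
weight with this property is determined by its restriction to \emph{one} weight
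space. The proof consists of sliding a zero along a row of integers. That weight
space is a copy of the underlying $\hm$--module, and $x_0^+$ gives an operator
$y_1$ on it. The formula defining $\F$ makes sense before one knows that the
resulting operators $y_j$ commute. It agrees with $x_0^\pm$ on one weight space,
and therefore everywhere, and commutativity follows afterwards. The argument is
uniform in the two signs and in $n\ge1$. The cubic Serre relations are checked
only on the natural module, where each of their terms is zero, and they play no
part in the converse. Apart from textbook facts, the only result we quote is
Jimbo's finite duality, which is also the starting point of [3].

Several ingredients are borrowed. From [3] we keep the plan of reading the $y_j$
off the action of $x_0^\pm$, the identities (7) below, the use of
$[x_0^+,x_0^-]$ to prove commutativity, and the treatment of morphisms. Obtaining
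the relations of $\uqsla$ from a tensor product of evaluation modules with
variable parameters is a well--known device, found in the work of Ginzburg,
Reshetikhin and Vasserot [9]. Lemma 3.2 is the usual calculation with
Jucys--Murphy elements (cf.\ [1]), and formula (10) is also standard
(cf.\ [5, Section 2.1]). To our knowledge, Lemma 4.5 and the resulting reduction
to a single weight space are new.

\section{Quantum affine algebras}

Fix integers $\ell,n\ge1$ and put $N=n+1$. Throughout, $q\in\C^\times$ is not a
root of unity, so $[r]=(q^r-q^{-r})/(q-q^{-1})$ is non--zero for $r\ge1$. Let
$\ep_1,\ldots,\ep_N$ be the standard orthonormal basis of $\Z^N$. For
$0\le i\le n$, put $\alpha_i=\ep_i-\ep_{i+1}$, where the coordinate index $0$
means $N$. The numbers $a_{ij}=(\alpha_i,\alpha_j)$ form the Cartan matrix of
$\widehat{sl}_{n+1}$.

\subsection{}
\begin{stmt}{Definition}
The algebra $\uqsla$ is generated over $\C$ by elements $x_i^\pm$ and commuting
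invertible elements $k_i$, for $0\le i\le n$, subject to
\[
k_ix_j^\pm k_i^{-1}=q^{\pm a_{ij}}x_j^\pm,\qquad
[x_i^+,x_j^-]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},
\]
and to the Serre relations
\[
\sum_{r=0}^{1-a_{ij}}(-1)^r\genfrac{[}{]}{0pt}{}{1-a_{ij}}{r}_q
(x_i^\pm)^rx_j^\pm(x_i^\pm)^{1-a_{ij}-r}=0\qquad(i\ne j).
\]
Omitting the index $0$ gives the definition of $\uqsl$.
\end{stmt}

Both are Hopf algebras, with
\[
\Delta(k_i)=k_i\ot k_i,\quad
\Delta(x_i^+)=x_i^+\ot k_i+1\ot x_i^+,\quad
\Delta(x_i^-)=x_i^-\ot1+k_i^{-1}\ot x_i^- .
\]
Modules for these algebras are left modules, and every $\uqsla$--module is a
$\uqsl$--module by restriction. Finite--dimensional $\uqsl$--modules are
completely reducible [11].

\subsection{}
A module is of \emph{type 1} if the $k_i$ are simultaneously diagonalizable on
it, with eigenvalues in $q^{\Z}$.

\begin{stmt}{Proposition}
On a finite--dimensional $\uqsla$--module $W$ of type 1, we have
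$k_0=(k_1\cdots k_n)^{-1}$.
\end{stmt}

\pf The element $k_0k_1\cdots k_n$ is central, because $\sum_i\alpha_i=0$. Passing
to an eigenspace, we may suppose that $W\neq0$ and that this element acts as a
scalar $q^r$. By the representation theory of $U_q(sl_2)$ [11, Chapter 2], the
eigenvalues $q^m$ and $q^{-m}$ of $k_i$ have equal multiplicities, so
$\det k_i=1$ for all $i$. Hence $q^{r\dim W}=1$, and $r=0$. $\Box$

\subsection{}
Let $V$ have basis $v_1,\ldots,v_N$, and let $E_{r,s}$ be the matrix units. For
$z\in\C^\times$, the formulas
\[
x_i^+=z^{\delta_{i0}}E_{i,i+1},\qquad
x_i^-=z^{-\delta_{i0}}E_{i+1,i},\qquad
k_iv_r=q^{(\alpha_i,\ep_r)}v_r
\]
make $V$ into a $\uqsla$--module $V(z)$. Indeed, the first two relations in 2.1
are immediate, and every monomial in a Serre relation acts as zero. The
restriction to $\uqsl$ is the natural module $V$, whatever the value of $z$.

Put $x_\theta^+=E_{1,N}$, $x_\theta^-=E_{N,1}$ and $k_\theta=k_1\cdots k_n$, so
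that $k_\theta v_r=q^{\delta_{r1}-\delta_{rN}}v_r$. For $1\le j\le\ell$, define
operators on $\vm$ by
\[
Y_j^+=1^{\ot j-1}\ot x_\theta^-\ot(k_\theta^{-1})^{\ot\ell-j},\qquad
Y_j^-=k_\theta^{\ot j-1}\ot x_\theta^+\ot1^{\ot\ell-j}.
\]
We let $k_0$ act on $\vm$ as $(k_\theta^{-1})^{\ot\ell}$.

\begin{stmt}{Proposition}
(a) Let $z_1,\ldots,z_\ell$ be commuting invertible operators on a vector space
$M$. Then $M\ot_\C\vm$ is a $\uqsla$--module, with $x_0^\pm$ acting as
$\sum_jz_j^{\pm1}\ot Y_j^\pm$ and the other generators acting on $\vm$ alone.

\noindent(b) On $\vm$, each $Y_j^\pm$ commutes with $x_1^\mp,\ldots,x_n^\mp$, and
\begin{equation}
[Y_j^+,Y_p^-]=0\quad(j\ne p),\qquad
\sum_{j=1}^\ell[Y_j^+,Y_j^-]=\frac{k_0-k_0^{-1}}{q-q^{-1}}.
\end{equation}
\end{stmt}

\pf If the $z_j$ are non--zero scalars, then $x_0^\pm$ acts on
$V(z_1)\ot\cdots\ot V(z_\ell)$ as $\sum_jz_j^{\pm1}Y_j^\pm$. Each defining
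relation thus gives an identity between Laurent polynomials in the $z_j$ with
coefficients in $\mathrm{End}(\vm)$. It holds on all of $(\C^\times)^\ell$, so
it holds coefficient by coefficient. Substituting commuting operators for the
$z_j$ gives (a). Comparing coefficients in the relations for
$[x_0^\pm,x_i^\mp]$, $0\le i\le n$, gives (b). $\Box$

\subsection{}
A finite--dimensional module $W$ for either algebra is of \emph{level} $\ell$ if
all its irreducible $\uqsl$--components occur in $\vm$. We index the weights of
such a module by the vectors $\mu\in\Z^N$ whose entries have sum $\ell$, setting
\[
W_\mu=\{w\in W\mid k_iw=q^{(\alpha_i,\mu)}w\ \text{ for }1\le i\le n\}.
\]
Distinct $\mu$ give distinct systems of eigenvalues, and
$v_{r_1}\ot\cdots\ot v_{r_\ell}$ has weight $\ep_{r_1}+\cdots+\ep_{r_\ell}$. Hence
\[
W=\bigoplus_\mu W_\mu,\qquad x_i^\pm W_\mu\subset W_{\mu\pm\alpha_i},\qquad
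W_\mu=0\ \text{ if $\mu$ has a negative entry.}
\]
If $W$ is a $\uqsla$--module of type 1, then $k_0$ acts on $W_\mu$ as
$q^{(\alpha_0,\mu)}$, by Proposition 2.2.

\begin{stmt}{Lemma}
Let $W$ be a $\uqsl$--module of level $\ell$, and let $1\le i\le n$. Write
$\{i,i+1\}=\{a,b\}$. Let $P$ be that one of $x_i^\pm$ which adds $\ep_b-\ep_a$ to
weights, and let $Q$ be the other. If $\mu_b=0$, then $QP$ acts on $W_\mu$ as the
scalar $[\mu_a]$. If $W$ is a $\uqsla$--module of type 1 and level $\ell$, this
also holds for $i=0$.
\end{stmt}

\pf We have $QW_\mu=0$, since $\mu+\ep_a-\ep_b$ has a negative entry. So $QP$
acts on $W_\mu$ as $QP-PQ$, which is the scalar $[\mu_a-\mu_b]=[\mu_a]$. $\Box$

\section{Finite and affine Hecke algebras}

\subsection{}
\begin{stmt}{Definition}
The Hecke algebra $\hm$ is generated by $T_1,\ldots,T_{\ell-1}$, subject to
\[
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\qquad
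T_i^2=1+(q-q^{-1})T_i .
\]
The affine Hecke algebra $\hma$ is obtained by adjoining invertible generators
$y_1,\ldots,y_\ell$, subject to
\begin{align}
y_{i+1}&=T_iy_iT_i,\\
y_jT_i&=T_iy_j\qquad(j\ne i,i+1),\\
y_jy_p&=y_py_j.
\end{align}
\end{stmt}

The generators $\sigma_i$ of [3] are the elements $qT_i$. Note that
$T_i^{-1}=T_i-(q-q^{-1})$, and recall that $\dim\hm=\ell!$. Modules for these
algebras are right modules, except for $\vm$ below, and operators on right
modules are written on the right.

\subsection{}
By a \emph{weak module} we mean an $\hm$--module together with invertible
operators $y_1,\ldots,y_\ell$ satisfying (2) and (3), but not necessarily (4).

\begin{stmt}{Lemma}
Let $y_1$ be an invertible operator on an $\hm$--module $M$ which commutes with
$T_2,\ldots,T_{\ell-1}$. If $y_2,\ldots,y_\ell$ are defined by (2), then $M$ is a
weak module.
\end{stmt}

\pf Since $y_j$ is a word in $y_1,T_1,\ldots,T_{j-1}$, it commutes with $T_i$
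for $i>j$. Using this and the braid relation, we get
\[
T_iy_{i+2}=T_iT_{i+1}T_i\,y_i\,T_iT_{i+1}
=T_{i+1}T_i\,y_i\,T_{i+1}T_iT_{i+1}=y_{i+2}T_i .
\]
For $j>i+2$, the operator $y_j$ is a word in $y_{i+2},T_{i+2},\ldots,T_{j-1}$,
so it too commutes with $T_i$. $\Box$

\section{The equivalence between $\hma$--modules and $\uqsla$--modules}

\subsection{}
We first state Jimbo's theorem, in which the affine generators do not appear.
Define an operator $T$ on $V\ot V$ by
\begin{equation}
T(v_r\ot v_s)=
\begin{cases}
q\,v_r\ot v_r&\text{if }r=s,\\
v_s\ot v_r&\text{if }r<s,\\
v_s\ot v_r+(q-q^{-1})\,v_r\ot v_s&\text{if }r>s.
\end{cases}
\end{equation}

\begin{stmt}{Proposition}
{\upshape([12]; see also [2, Section 10.2])}
Letting $T_i$ act as $T$ on the factors in positions $i$ and $i+1$ makes $\vm$ a
left $\hm$--module, and this action commutes with that of $\uqsl$. If
$\ell\le n$, the functor
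\[
\J(M)=M\ot_{\hm}\vm
\]
is an equivalence between finite--dimensional $\hm$--modules and $\uqsl$--modules
of level $\ell$. $\Box$
\end{stmt}

\subsection{}
Here is the theorem of Chari and Pressley.

\begin{stmt}{Theorem}
Let $\ell,n\ge1$, and let $M$ be a finite--dimensional $\hma$--module. The action
of $\uqsl$ on $\J(M)$ extends to an action of $\uqsla$ in which
$k_0(m\ot\bv)=m\ot(k_\theta^{-1})^{\ot\ell}\bv$ and $x_0^\pm$ acts as the operator
\begin{equation}
X^\pm(m\ot\bv)=\sum_{j=1}^\ell my_j^{\pm1}\ot Y_j^\pm\bv
\qquad(m\in M,\ \bv\in\vm).
\end{equation}
With $\F(M)$ denoting the resulting module and $\F(f)=f\ot1$, we obtain a functor
$\F$ from finite--dimensional $\hma$--modules to finite--dimensional
$\uqsla$--modules of type 1 and level $\ell$. For $\ell\le n$, this functor is an
equivalence of categories.
\end{stmt}

The proof occupies the rest of the paper. The following lemma is used in both
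directions.

\begin{stmt}{Lemma}
For every weak module $M$, formula (6) gives well--defined operators $X^\pm$ on
$\J(M)$.
\end{stmt}

\pf On $V\ot V$ we have
\begin{equation}
T(1\ot x_\theta^-)=(x_\theta^-\ot k_\theta^{-1})T,\qquad
T(x_\theta^+\ot1)=(k_\theta\ot x_\theta^+)T.
\end{equation}
Indeed, by (5), both sides of the first identity send $v_r\ot v_1$ to
$q^{\delta_{rN}}v_N\ot v_r$ and kill the other basis tensors. Both sides of the
second send $v_N\ot v_s$ to $q^{\delta_{s1}}v_s\ot v_1$ and kill the other basis
tensors.

Fix a sign and an index $i$, and put $S=T_i^{\pm1}$, $y=y_i^{\pm1}$ and
$Y=Y_i^\pm$. We must show that the right--hand side of (6) takes the same value
on the pairs $(mS,\bv)$ and $(m,S\bv)$. This is true of each term with
$j\ne i,i+1$, because $S$ commutes with $y_j$ and with $Y_j^\pm$. By (2) and (7),
we have $y_{i+1}^{\pm1}=SyS$ and $SY_{i+1}^\pm=YS$, so the two remaining terms add
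up to
\[
\beta(m,\bv)=my\ot Y\bv+mSy\ot YS\bv .
\]
Since $S^2=1+cS$ with $c=\pm(q-q^{-1})$, both $\beta(mS,\bv)$ and $\beta(m,S\bv)$
are equal to
\[
mSy\ot Y\bv+my\ot YS\bv+c\,mSy\ot YS\bv .\qquad\Box
\]

Now let $M$ be a finite--dimensional $\hma$--module. Proposition 2.3(a), with
$z_j$ the action of $y_j$, makes $M\ot_\C\vm$ a $\uqsla$--module, plainly of type
1 and level $\ell$. By the lemma and Proposition 4.1, all the generators descend
to the quotient $\J(M)$. This gives $\F(M)$. If $f$ is a homomorphism of
$\hma$--modules, then $f\ot1$ commutes with all the generators. So $\F$ is a
functor, as claimed.

\subsection{}
From now on, $\ell\le n$. It remains to show that $\F$ is essentially surjective
and fully faithful. We shall recover $M$ from $\J(M)$ by means of the next lemma.

\begin{stmt}{Lemma}
Let $\bv=v_{r_1}\ot\cdots\ot v_{r_\ell}$, with the $r_j$ distinct, and let $\mu$ be
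its weight. For any finite--dimensional $\hm$--module $M$, the map
$m\mapsto m\ot\bv$ is a bijection from $M$ onto $\J(M)_\mu$.
\end{stmt}

\pf The $\ell!$ rearrangements of $\bv$ are a basis of the $\hm$--module
$(\vm)_\mu$. By (5), a submodule containing one of them also contains those
obtained from it by interchanging adjacent factors. So $\bv$ generates
$(\vm)_\mu$, and it does so freely because $\dim\hm=\ell!$. Finally,
$\J(M)_\mu=M\ot_{\hm}(\vm)_\mu$. $\Box$

\subsection{}
Let $W$ be a finite--dimensional $\uqsla$--module of type 1 and level $\ell$. By
Proposition 4.1, we can identify $W$ as a $\uqsl$--module with $\J(M)$, for a
finite--dimensional $\hm$--module $M$. Proposition 2.2 shows that $k_0$ acts as in
the theorem. Put
\[
\bu=v_2\ot\cdots\ot v_\ell,\qquad \omega=\ep_2+\cdots+\ep_\ell
\]
(if $\ell=1$, omit $\bu$ and take $\omega=0$). Neither $v_1$ nor $v_N$ occurs in
$\bu$. Since $x_0^+$ maps $W_{\omega+\ep_1}$ to $W_{\omega+\ep_N}$, Lemma 4.3 gives
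a unique operator $y_1$ on $M$ such that
\begin{equation}
x_0^+(m\ot v_1\ot\bu)=my_1\ot v_N\ot\bu .
\end{equation}
By Lemma 2.4, $x_0^-x_0^+$ is the identity on $W_{\omega+\ep_1}$. So $y_1$ is
injective, hence invertible, and
\begin{equation}
x_0^-(m\ot v_N\ot\bu)=my_1^{-1}\ot v_1\ot\bu .
\end{equation}

Let $2\le i\le\ell-1$. The element $x_i^+$ sends $v_i\ot v_{i+1}$ to $v_i\ot v_i$,
and $x_i^-$ sends this to
$v_{i+1}\ot v_i+q^{-1}v_i\ot v_{i+1}=(T+q^{-1})(v_i\ot v_{i+1})$. For
$r\in\{1,N\}$, the other factors of $v_r\ot\bu$ are killed by $x_i^\pm$ and fixed
by $k_i$. Therefore
\begin{equation}
x_i^-x_i^+(m\ot v_r\ot\bu)=m(T_i+q^{-1})\ot v_r\ot\bu .
\end{equation}
As $2\le i\le n-1$, we have $a_{0i}=0$, so $x_0^+$ commutes with $x_i^-x_i^+$. By
(8), (10) and Lemma 4.3, this says that $y_1$ commutes with $T_i$.

Lemma 3.2 now makes $M$ a weak module, and Lemma 4.2 provides operators $X^\pm$
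on $W$. Applied to $m\ot v_1\ot\bu$ (for $X^+$) or to $m\ot v_N\ot\bu$ (for
$X^-$), formula (6) reduces to its first term. Comparing with (8) and (9), we
find that
\begin{equation}
x_0^+=X^+\ \text{ on }W_{\omega+\ep_1},\qquad
x_0^-=X^-\ \text{ on }W_{\omega+\ep_N}.
\end{equation}

\subsection{}
The following lemma will extend (11) to all of $W$.

\begin{stmt}{Lemma}
Let $W$ be a $\uqsl$--module of level $\ell\le n$, and let $\{s,t\}=\{1,N\}$. Let
$D$ be a linear operator on $W$ which adds $\ep_t-\ep_s$ to weights and which,
for each $i=1,\ldots,n$, commutes with at least one of $x_i^+$ and $x_i^-$. If $D$
vanishes on $W_{\omega+\ep_s}$, then $D=0$.
\end{stmt}

\pf For $\kappa\in\Z^N$ with entries of sum $\ell-1$, let
\[
D_\kappa:W_{\kappa+\ep_s}\longrightarrow W_{\kappa+\ep_t}
\]
be the restriction of $D$. Suppose that the set $K=\{\kappa\mid D_\kappa\ne0\}$ is
not empty. We shall show that $\omega\in K$, contrary to hypothesis. If
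$\kappa\in K$, neither $\kappa+\ep_s$ nor $\kappa+\ep_t$ has a negative entry, so
$\kappa$ has none. Call the positions $2,\ldots,n$ \emph{interior}, and call an
interior position $b$ a \emph{hole} of $\kappa$ if $\kappa_b=0$. We claim that a
unit can always be moved into an adjacent hole:
\begin{quote}
$(*)$\quad If $b$ is a hole of $\kappa\in K$, and if $a=b\pm1$ has $\kappa_a>0$,
then $\kappa'=\kappa-\ep_a+\ep_b$ lies in $K$.
\end{quote}
Take $P$ and $Q$ as in Lemma 2.4, with $i=\min(a,b)$. The weights $\kappa+\ep_s$
and $\kappa+\ep_t$ are both zero in position $b$ and positive in position $a$. So
$QP$ acts by non--zero scalars on the source and on the target of $D_\kappa$.
Since $D$ commutes with $P$ or with $Q$, the operator $QDP$ equals $QPD$ or
$DQP$. In either case, its restriction $QD_{\kappa'}P$ to $W_{\kappa+\ep_s}$ is a
non--zero multiple of $D_\kappa$. This proves $(*)$.

Let $K_0$ consist of the elements of $K$ with the fewest holes. For
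$\kappa\in K_0$, the move $(*)$ fills a hole, so it must create another; that is,
$a$ must be interior and $\kappa_a=1$. This has two consequences for the elements
of $K_0$.
\begin{itemize}
\item[(i)] An entry next to a hole is at most $1$, and is $0$ if it is in position
$1$ or $N$.
\item[(ii)] Interchanging a hole with an adjacent interior entry gives another
element of $K_0$.
\end{itemize}
Take $\kappa\in K_0$. If it has no hole, its $n-1$ interior entries are positive,
while all its entries add up to $\ell-1\le n-1$. This forces $\ell=n$ and
$\kappa=\omega$. If it has a hole, use (ii) to slide that hole to position $2$, and
then to position $n$. On the way it is next to each of the other entries. By (i),
$\kappa_1=\kappa_N=0$ and every entry is $0$ or $1$. Sliding all the holes to the
right now turns $\kappa$ into $\omega$. In both cases, $\omega\in K$. $\Box$

\subsection{}
We return to the module $W$ of 4.4. The operator $D=x_0^\pm-X^\pm$ adds
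$\pm(\ep_N-\ep_1)$ to weights. It commutes with $x_1^\mp,\ldots,x_n^\mp$, by the
defining relations and Proposition 2.3(b). So (11) and Lemma 4.5 give
\[
x_0^\pm=X^\pm\quad\text{on }W.
\]

To see that the $y_j$ commute, substitute (6) into the relation
$[x_0^+,x_0^-]=(k_0-k_0^{-1})/(q-q^{-1})$. By (1), the diagonal terms account for
the right--hand side, and what is left is
\[
\sum_{j\ne p}m\,(y_p^{-1}y_j-y_jy_p^{-1})\ot Y_j^+Y_p^-\bv=0
\qquad(m\in M,\ \bv\in\vm).
\]
Given $j\ne p$, let $\bv$ have $v_1$ in position $j$, $v_N$ in position $p$, and
distinct vectors from $v_2,\ldots,v_n$ elsewhere. Only the term indexed by $(j,p)$
survives, and $Y_j^+Y_p^-\bv$ is a non--zero multiple of a rearrangement of $\bv$.
By Lemma 4.3, $y_j$ commutes with $y_p^{-1}$. Thus (4) holds, $M$ is an
$\hma$--module, and $W=\F(M)$. This proves that $\F$ is essentially surjective.

Finally, let $M$ and $M'$ be finite--dimensional $\hma$--modules. By Proposition
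4.1, a homomorphism $\F(M)\to\F(M')$ has the form $f\ot1$ for a unique
$\hm$--homomorphism $f:M\to M'$. Formula (8) holds in both modules, by (6). Since
$f\ot1$ commutes with $x_0^+$, it follows that
\[
f(my_1)\ot v_N\ot\bu=f(m)y_1\ot v_N\ot\bu\qquad(m\in M).
\]
By Lemma 4.3, $f$ commutes with $y_1$, and then by (2) with every $y_j$. So $f$ is
an $\hma$--homomorphism, and $\F$ is fully faithful. This completes the proof of
Theorem 4.2. $\Box$

\vskip 24pt
\noindent{\Large\bf References}
\vskip 12pt
\begingroup
\parindent=0pt \parskip=4pt

1. Ariki, S. and Koike, K., A Hecke algebra of $(\Z/r\Z)\wr S_n$ and construction
of its irreducible representations, Adv. Math. 106 (1994), 216--243.

2. Chari, V. and Pressley, A., {\it A Guide to Quantum Groups}, Cambridge
University Press, Cambridge, 1994.

3. Chari, V. and Pressley, A., Quantum affine algebras and affine Hecke algebras,
Pacific J. Math. 174 (1996), 295--326; arXiv:q-alg/9501003.

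4. Deng, B., Du, J. and Fu, Q., {\it A Double Hall Algebra Approach to Affine
Quantum Schur--Weyl Theory}, London Math. Soc. Lecture Note Series 401, Cambridge
University Press, Cambridge, 2012.

5. Doty, S. R. and Green, R. M., Presenting affine $q$--Schur algebras, Math. Z.
256 (2007), 311--345.

6. Drinfeld, V. G., Degenerate affine Hecke algebras and Yangians, Funct. Anal.
Appl. 20 (1986), 58--60.

7. Flicker, Y. Z., Affine quantum super Schur--Weyl duality, arXiv:1812.11823.

8. Fu, Q. and Hu, J., Affine quantum Schur--Weyl duality, arXiv:2609.19608.

9. Ginzburg, V., Reshetikhin, N. and Vasserot, E., Quantum groups and flag
varieties, Contemp. Math. 175 (1994), 101--130.

10. Green, R. M., The affine $q$--Schur algebra, J. Algebra 215 (1999), 379--411.

11. Jantzen, J. C., {\it Lectures on Quantum Groups}, Graduate Studies in
Mathematics 6, American Mathematical Society, Providence, 1996.

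12. Jimbo, M., A $q$--analogue of $U(gl(N+1))$, Hecke algebra, and the
Yang--Baxter equation, Lett. Math. Phys. 11 (1986), 247--252.

13. Kwon, J.-H. and Lee, S.-M., Super duality for quantum affine algebras of type
$A$, arXiv:2010.06508.

\endgroup
\end{document}
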